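# A chemical oscillator that is minimal in size and in thermodynamic driving

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sustained chemical oscillations require a free-energy supply. We determine how small it can be at a Hopf bifurcation of a reversible, at most bimolecular reaction network with three internal species, the fewest that allow one. For any number of reactions and chemostats and any rate constants, the bifurcation requires an elementary cycle with affinity larger than $RT\ln4$. This constant is optimal: a network with four reversible reactions and two chemostats has a supercritical Hopf bifurcation at any prescribed affinity above $RT\ln 4$. The recently proposed five-reaction minimal thermodynamically consistent oscillator needs more than $RT\ln289$. For the four-reaction network we also derive the kinks of the work rate and of the semi-grand Gibbs free energy at the onset of oscillations. They are obtained in closed form from a separation of time scales, at finite affinity and with all backward reactions retained. The free-energy kink reverses its direction as the driving grows.

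## I. Introduction

Chemical clocks run only when they are held away from equilibrium [1,2]. In an open chemical reaction network (CRN), the distance from equilibrium is set by the affinities of the cycles that connect the chemostats [3,4]. These affinities bound the spectra of Markov generators [5,6] and the steady-state concentrations of nonlinear CRNs [7]. It is classical that a steady state can lose stability only beyond a critical affinity [2], whose value depends on the mechanism and on its rate constants. For the design of an oscillator, one would like to know the least value that any mechanism of a given size can reach.

The search for small oscillators has mostly counted species and reactions. Wilhelm and Heinrich gave a three-species bimolecular scheme with a Hopf bifurcation [8], and its reversible version was studied in Ref. [9]. Banaji and Boros classified the smallest irreversible schemes [10]. Remlein *et al.* [11] recently introduced a thermodynamically consistent oscillator with three internal species, two chemostats and five reversible reactions. They computed the kinks of its thermodynamic observables in an irreversible approximation, and they left open whether the network can be simplified. The reaction count can indeed be lowered. The Feinberg–Berner oscillator has four reversible reactions, which Boros and Hofbauer proved to be the minimum [12]. These counts do not say how strongly an oscillator must be driven.

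Here we find the exact minimum of the driving over all reversible bimolecular CRNs with three internal species. We then construct a network of minimal size that approaches this minimum, and we compute its thermodynamic response. All results are analytical.

Section II defines the networks, and Sec. III introduces their thermodynamics and states the two theorems. The lower bound is proved in Sec. IV. Section V analyzes the bifurcation of the four-reaction network. Section VI compares it with earlier oscillators, and Sec. VII concludes. The appendices contain the supporting calculations.

## II. Reaction networks

We consider well-stirred CRNs with three internal species, any number of chemostats and any finite number of reversible mass-action reactions. The vectors $\alpha_\rho,\beta_\rho\in\mathbb N^3$ count the internal molecules on the two sides of reaction $\rho$, and $\gamma_\rho=\beta_\rho-\alpha_\rho$. Each side contains at most two internal molecules. The vector $\mathbf x$ of internal concentrations obeys

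$$
\dot{\mathbf x}=\sum_\rho\gamma_\rho J_\rho,\qquad J_\rho=J_\rho^+-J_\rho^-,\qquad J_\rho^+=\hat k_\rho\,\mathbf x^{\alpha_\rho},\qquad J^-_\rho=\hat k_{-\rho}\,\mathbf x^{\beta_\rho}. \tag{1}
$$

The positive constants $\hat k_{\pm\rho}$ include the chemostat concentrations. Several reactions may have the same internal stoichiometry.

The network that will prove optimal has internal species $X,Y,Z$ and chemostats $S,P$:

$$
Z+X\overset{1}{\rightleftharpoons}2X,\qquad
S+Y\overset{2}{\rightleftharpoons}2Y,\qquad
X+Y\overset{3}{\rightleftharpoons}Z+P,\qquad
X\overset{4}{\rightleftharpoons}P. \tag{2}
$$

It conserves mass, and it is at most bimolecular even when the chemostats are counted. Reactions 1–3 modify Frank's scheme of two antagonistic autocatalysts [13] by letting the inhibition product $Z$ feed one of them. Reaction 4 breaks the conservation of $[X]+[Z]$. A reaction with the same role appears in the Feinberg–Berner oscillator [12].

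CRN (2) has exactly one positive steady state. Indeed, $J_4=0$ fixes $[X]$, and $J_1=J_3$ makes $[Z]$ a positive affine function of $[Y]$. Then $J_2=J_3$ is a quadratic equation for $[Y]$ whose roots have a negative product.

*Remark (minimal size):* A reversible bimolecular CRN with a limit cycle needs at least three internal species and four reactions [12]. If mass is conserved, a single chemostat cannot drive a cycle. CRN (2) meets all three minima.

## III. Thermodynamics and main results

We set $RT=1$. A *cycle* is a nonzero integer vector $c$ with $\sum_\rho c_\rho\gamma_\rho=0$. It is *elementary* if its entries are coprime and no cycle uses a proper subset of its reactions. Its affinity is

$$
\mathcal A(c)=\sum_\rho c_\rho\ln\frac{J_\rho^+}{J_\rho^-}=\sum_\rho c_\rho\ln\frac{\hat k_\rho}{\hat k_{-\rho}}. \tag{3}
$$

By local detailed balance, this is the free energy that the chemostats supply in one turn of the cycle [3,4]. Let $\mathcal A_{\max}$ be the largest affinity of an elementary cycle, with $\mathcal A_{\max}=0$ if there is none.

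**Theorem 1.** *Consider any network of the form (1) with $\mathcal A_{\max}\le\ln4$. At every positive steady state, every non-real eigenvalue of the Jacobian has a strictly negative real part. In particular, no positive steady state undergoes a Hopf bifurcation.*

Up to orientation, CRN (2) has one elementary cycle. It consists of reactions 1–3, converts one $S$ into one $P$, and has affinity $\Delta\mu=\mu_S-\mu_P$. The full five-species stoichiometric matrix has rank four, so all positive rate constants are compatible with local detailed balance.

As in Ref. [11], the semi-grand Gibbs free energy and the non-conservative work rate are

$$
\mathcal G=\sum_{\nu\in\{X,Y,Z,S,P\}}(\mu_\nu-\mu_P-1)[\nu],\qquad \dot W=\Delta\mu\,J_2 . \tag{4}
$$

Brackets $\langle\cdot\rangle$ denote averages over a period, and a star denotes the steady state at the same parameters. The mean entropy production rate equals $\langle\dot W\rangle$.

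**Theorem 2.** *Let $\mathcal A>\ln4$ and put*

$$
n=\frac{2}{e^{\mathcal A}-2}\in(0,1),\qquad Q=\frac{16}{11+10n+3n^2}.
$$

*There is a family of positive rate constants for CRN (2), indexed by a small $\delta>0$, with the following properties. As $[S]$ increases through a value $[S_c]$ at which $\Delta\mu=\mathcal A$, a stable limit cycle is born in a supercritical Hopf bifurcation. Let $\varphi=[S]/[S_c]$, and choose units in which $[Y]_*=J_{2*}=1$ at onset. Then, as $\varphi\downarrow1$,*

$$
\langle\dot W\rangle-\dot W_*=-\big[\mathcal A\,Q+O(\delta)\big](\varphi-1)+O\big((\varphi-1)^2\big), \tag{5}
$$

$$
\langle\mathcal G\rangle-\mathcal G_*=\Big[\frac Q2\Big(1+\frac{2n^2+3n-1}{1+n}\,(\mathcal A-\ln2)\Big)+O(\delta)\Big](\varphi-1)+O\big((\varphi-1)^2\big). \tag{6}
$$

Thus the infimum of $\mathcal A_{\max}$ over all Hopf bifurcations in the class is exactly $\ln4$, and it is not attained. At room temperature it corresponds to about $3.4\ \mathrm{kJ/mol}$.

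## IV. Lower bound on the driving

### A. Linearization

Fix a positive steady state $\mathbf x_*$, and orient each reaction so that $J_\rho\ge0$. In relative deviations, the Jacobian is $-HK$, where

$$
H=\operatorname{diag}(h_i),\qquad h_i=1/x_{*i},\qquad K=\sum_\rho\gamma_\rho\,(J_\rho^-\gamma_\rho-J_\rho\alpha_\rho)^{T}. \tag{7}
$$

For $J_\rho>0$, put $n_\rho=J_\rho^-/J_\rho$, so that $J^+_\rho/J^-_\rho=1+1/n_\rho$.

As in stoichiometric network analysis [14], decompose the current vector along the extreme rays of the cone of nonnegative steady currents. This gives $J=\sum_c\lambda_c\,c$, with $\lambda_c>0$ and with nonnegative elementary cycles $c$ that use only reactions with $J_\rho>0$. Therefore

$$
K=\sum_c\lambda_c\sum_\rho c_\rho\,\gamma_\rho(n_\rho\gamma_\rho-\alpha_\rho)^T+\sum_{\rho:\,J_\rho=0}J_\rho^-\gamma_\rho\gamma_\rho^T . \tag{8}
$$

If $\mathcal A_{\max}\le\ln4$, each cycle in this sum satisfies

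$$
\prod_\rho(1+1/n_\rho)^{c_\rho}\le4 . \tag{9}
$$

We call a matrix of the form (8) with property (9) *admissible*.

It suffices to show that $HK$ has no eigenvalues $\pm i\omega\ne0$ when $K$ is admissible and $H$ is any positive diagonal matrix. To see this, suppose that $-HK$ has eigenvalues $\epsilon\pm i\omega$ with $\epsilon>0$. The matrix $K+\epsilon H^{-1}$ is again admissible, because the added term represents balanced reactions $\emptyset\rightleftharpoons X_i$. Multiplied by $H$, it has eigenvalues $\pm i\omega$.

The freedom in $H$ makes this a question related to $D$-stability [15]. The argument below is self-contained.

### B. Inequalities for pairs of species

Let $e_i$ be the unit vectors. For $i\ne j$, a sign $\sigma$ and $s\ge0$, define

$$
N_{ij}(s)=\sigma K_{ij}-sK_{ii},\qquad D_{ij}(s)=K_{jj}-\sigma sK_{ji}.
$$

We also use the seminorm $T(u)=\frac12\sum_\rho J_\rho|u\cdot\gamma_\rho|$ and the constant $\kappa=2/\sqrt3\approx1.155$. The affinity enters the proof only through the following lemma, which is proved in Appendix A.

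**Lemma 1.** *Let $K$ be admissible. Then $K_{ii}\ge0$, with equality only if row $i$ vanishes. If $K$ is invertible and $\{i,j,k\}=\{1,2,3\}$, the following hold.*

1. *$K_{ij}\le\kappa K_{ii}$. Both $-K_{ij}$ and $-K_{ij}-K_{ik}$ are at most $(1+\kappa)K_{ii}$.*
2. *For $\sigma=+$ and $\frac12<s<2$, we have $sN_{ij}<D_{ij}$. For $\sigma=-$ and $s\in[\frac13,\frac23]\cup[\frac32,3]$, we have $sN_{ij}\le D_{ij}$.*
3. *For $\sigma=-$, the difference $\Delta_{ij}=D_{ij}-N_{ij}$ is positive when $1/\sqrt3\le s\le\sqrt3$. Moreover, $\Delta_{ij}(1)\ge2\,T(e_i+e_j)$ and $\Delta_{ij}(\frac23)\ge\frac{4\sqrt2}{9}\,T(e_i+e_j)$.*
4. *For $\sigma=+$, the difference $N_{ij}-D_{ij}$ is at most $\frac35T(e_j-e_i)$ at $s=\frac15$, and at most $\frac19T(e_j-e_i)$ at $s=\frac49$.*

For invertible $K$, the lemma implies

$$
K_{ij}K_{ji}\le K_{ii}K_{jj}. \tag{10}
$$

Suppose otherwise. Let $\sigma$ be the common sign of $K_{ij}$ and $K_{ji}$, and choose $s$ with $K_{jj}/|K_{ji}|<s<|K_{ij}|/K_{ii}$. Then $D_{ij}<0<N_{ij}$. By item 1, $s\in(\frac12,2)$ if $\sigma=+$, and $s\in(\frac13,3)$ if $\sigma=-$. Items 2 and 3 exclude both possibilities.

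If $N_{ij}$ and $D_{ij}$ are positive at some $s$, they are positive on all of $[0,s]$. On that interval the ratio $f_{ij}=N_{ij}/D_{ij}$ is nonincreasing, since (10) gives

$$
f_{ij}'=\frac{K_{ij}K_{ji}-K_{ii}K_{jj}}{D_{ij}^2}\le0. \tag{11}
$$

### C. The Hopf condition as a product of three ratios

Assume that $HK$ has eigenvalues $\pm i\omega\ne0$. Then $K\neq0$, so the third eigenvalue $\Lambda=\operatorname{tr}(HK)$ is positive by Lemma 1. Hence $K$ is invertible and all $K_{ii}$ are positive.

The numbers $t_i=h_iK_{ii}/\Lambda$ are positive and sum to one. Write a real eigenvector for $\Lambda$ as $(t_i\xi_i)_i$. The eigenvalue equation becomes

$$
\sum_{j\ne i}t_j\,(K_{ij}\xi_j-K_{ii}\xi_i)=0,\qquad i=1,2,3. \tag{12}
$$

No component of $\xi$ vanishes. If $\xi_k=0$, the other two equations force $\xi_i\xi_j\ne0$ and

$$
t_it_jK_{ij}K_{ji}=(1-t_i)(1-t_j)K_{ii}K_{jj},
$$

which contradicts (10).

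Put $R_{ij}=K_{ij}\xi_j/(K_{ii}\xi_i)$. By (12), the two values $R_{ij}$ in each row have weighted mean one. By (10), $R_{ij}R_{ji}\le1$. They cannot all equal one, because $K$ would then have rank one.

After relabeling we may therefore assume $R_{12}>1$. This gives in turn $R_{21}<1$, $R_{23}>1$, $R_{32}<1$, $R_{31}>1$ and $R_{13}<1$. Multiplying the three equations (12) yields

$$
(R_{12}-1)(R_{23}-1)(R_{31}-1)=(1-R_{21})(1-R_{32})(1-R_{13}).
$$

For the pairs $ij=12,23,31$, take $\sigma_{ij}=\operatorname{sgn}(\xi_i\xi_j)$ and $s_{ij}=|\xi_i/\xi_j|$. Then $R_{ij}-1=N_{ij}/(s_{ij}K_{ii})$ and $1-R_{ji}=D_{ij}/K_{jj}$. All six quantities $N_{ij},D_{ij}$ are thus positive at these arguments, and

$$
f_{12}f_{23}f_{31}=1,\qquad s_{12}s_{23}s_{31}=1,\qquad \sigma_{12}\sigma_{23}\sigma_{31}=+ . \tag{13}
$$

Since $N_{ij}>0$, item 1 of Lemma 1 gives $s_{ij}<\kappa$ for a positive pair and $s_{ij}<1+\kappa$ for a negative pair.

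### D. Exclusion of the Hopf condition

If all three signs are positive, each $s_{ij}$ lies between $\kappa^{-2}=\frac34$ and $\kappa$. Item 2 then gives $\prod f_{ij}=\prod s_{ij}f_{ij}<1$, contradicting (13).

Otherwise exactly one sign is positive. After a cyclic relabeling it is $\sigma_{12}$. Let $m$ and $M$ be the smaller and the larger of $s_{23}$ and $s_{31}$, so that $s_{12}\,mM=1$.

**Case $m<\frac23$.** Here $s_{12}>3/[2(1+\kappa)]>\frac12$, so $s_{12}f_{12}<1$. Also $m>1/[\kappa(1+\kappa)]>\frac13$.

- If $M\ge\frac32$, item 2 applies to both negative pairs. Hence $\prod s_{ij}f_{ij}<1$.
- If $M<\frac32$, then $s_{12}>1$, so $f_{12}<1$. Moreover $m>2/(3\kappa)=1/\sqrt3$, so item 3 gives $f_{23},f_{31}<1$.

Both alternatives contradict (13).

**Case $m\ge\frac23$.** If $m\ge1$, then $s_{12}>(1+\kappa)^{-2}>\frac15$. If $m<1$, then $s_{12}>(1+\kappa)^{-1}>\frac49$. Thus $(s_{12},s_{23},s_{31})\ge(s_0,a,a)$ componentwise for one row of the following table.

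| $s_0$ | $a$ | $C$ | $\frac94C$ | $1-\kappa s_0$ |
|---|---|---|---|---|
| $1/5$ | $1$ | $3/10$ | $0.675$ | $>0.76$ |
| $4/9$ | $2/3$ | $1/(4\sqrt2)$ | $<0.40$ | $>0.48$ |

From now on, evaluate all $N_{ij}$, $D_{ij}$ and $\Delta_{ij}$ at $(s_0,a,a)$. They are positive, and (11) and (13) imply

$$
N_{12}N_{23}N_{31}\ge D_{12}D_{23}D_{31}. \tag{14}
$$

The triangle inequality gives $T(e_2-e_1)\le T(e_2+e_3)+T(e_3+e_1)$. With items 3 and 4, it follows that

$$
N_{12}\le D_{12}+C(\Delta_{23}+\Delta_{31}). \tag{15}
$$

Item 1 and the table give

$$
D_{12}\ge(1-\kappa s_0)K_{22}>\tfrac94CK_{22},\qquad N_{23}\le(1+\kappa-a)K_{22}<\tfrac32K_{22}. \tag{16}
$$

Item 1 also gives $N_{31}\le(1+\kappa-a)K_{33}+K_{32}$. We claim that

$$
N_{23}N_{31}\le\tfrac94K_{22}D_{23}, \tag{17}
$$

where $D_{23}=K_{33}+aK_{32}$.

For $a=\frac23$, we have $N_{31}\le\frac32D_{23}$, and (17) follows from (16).

For $a=1$, we have $N_{31}\le\kappa D_{23}-(\kappa-1)K_{32}$. Item 3 at $s=\frac32$ can be written as $-K_{32}<2D_{23}-2N_{23}+K_{22}$. Hence

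$$
N_{31}\le(3\kappa-2)D_{23}+(\kappa-1)K_{22}.
$$

Multiply by $N_{23}$, using $N_{23}\le\kappa K_{22}$ in the first term and $N_{23}\le D_{23}$ in the second. Because $3\kappa^2=4$, the result is $N_{23}N_{31}\le(3-\kappa)K_{22}D_{23}$. This proves (17).

Finally, (15) gives

$$
D_{12}D_{23}D_{31}-N_{12}N_{23}N_{31}\ \ge\ \Delta_{23}N_{31}\,(D_{12}-CN_{23})+\Delta_{31}\,(D_{12}D_{23}-CN_{23}N_{31}).
$$

Both parentheses are positive by (16) and (17). This contradicts (14) and proves Theorem 1. ∎

*Remark (non-oscillatory instabilities):* The bound does not extend to real eigenvalues. Take the reactions $X+Z\rightleftharpoons Y+Z$, $S+Y\rightleftharpoons2X$, $X\rightleftharpoons P$ and $2Y\rightleftharpoons Z$, with unit current through the first three. As $n_2\to\infty$, Eq. (7) gives $\det K=J_4^-[n_2(n_1+n_3-4)+O(1)]$. For $n_1=n_3$ slightly below 2, the steady state is therefore unstable at an affinity slightly above $\ln\frac94$.

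## V. Normal-form analysis of the four-reaction network

### A. Reduction to two variables

Write $[X]=\delta^2x$, $[Y]=y$ and $[Z]=\delta z$. For parameters $n\in(0,1)$ and $\varepsilon>0$, choose the rate constants of CRN (2) so that

$$
J_1=(1+n)xz-nx^2,\quad J_2=2\varphi y-y^2,\quad J_3=\frac{(1+\delta)xy-z}{\delta},\quad J_4=\varepsilon\delta(x-1). \tag{18}
$$

These are mass-action laws with eight positive coefficients. At $\varphi=1$, the steady state is $x=y=z=1$ and the cycle current is one. The driving is

$$
e^{\Delta\mu}=2\varphi(1+\delta)(1+1/n). \tag{19}
$$

In terms of $F=y+\delta z$ and $E=z+\delta x$, the rate equations read

$$
\dot F=J_2-J_1,\qquad \dot E=\varepsilon(1-x),\qquad \delta^3\dot x=z-xy+\delta(J_1-xy)-\varepsilon\delta^2(x-1).
$$

On the fast time scale $t/\delta^3$, this vector field is polynomial in all variables and parameters. At $\delta=0$ it has the attracting surface of equilibria $x=E/F$, with normal eigenvalue $-F$.

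We apply the center manifold theorem with parameters [16,17]. For every finite $k$, it provides an attracting, locally invariant graph $x=E/F+O(\delta)$ near the steady state. The graph is of class $C^k$ jointly in $F$, $E$, $\delta$ and the other parameters, and it contains all nearby steady states and periodic orbits. The flow on it is therefore a $C^k$ perturbation, of size $O(\delta)$, of

$$
\dot y=2\varphi y-y^2-x^2\big[(1+n)y-n\big],\qquad \dot z=\varepsilon(1-x),\qquad x=z/y. \tag{20}
$$

### B. Hopf bifurcation

Change time by $dt=y\,d\tau$, and denote $d/d\tau$ by a prime. Then (20) becomes

$$
y'=2\varphi y^2-y^3-z^2\Big(1+n-\frac ny\Big),\qquad z'=\varepsilon(y-z). \tag{21}
$$

The steady state satisfies $z_*=y_*$ and $2\varphi=y_*+1+n-n/y_*$. The trace of its Jacobian is

$$
\operatorname{tr}=-y_*^2+2(1+n)y_*-3n-\varepsilon .
$$

Choose $\varepsilon=1-n$. At $\varphi=1$ the trace vanishes, the determinant is $\omega^2=1-n^2>0$, and $d\operatorname{tr}/d\varphi=4n/(1+n)>0$.

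Let $\varrho$ be the oscillation amplitude of $z$. Appendix B gives the radial normal form, to leading orders, as

$$
\varrho'=\frac{2n}{1+n}(\varphi-1)\,\varrho-\frac{n\,(11+10n+3n^2)}{8(1-n^2)}\,\varrho^3 . \tag{22}
$$

The cubic coefficient is negative for every $n\in(0,1)$. The bifurcation is thus supercritical, and $\varrho^2\simeq(1-n)Q(\varphi-1)$.

### C. Thermodynamic observables

Time averages of smooth observables have expansions in integer powers of $\varphi-1$, since odd powers of the amplitude average out [18]. We compute the linear terms.

Put $p=y-y_*$, $q=z-z_*$ and $\chi=x-1$. To first order in $\varrho$, we have $q=\varrho\cos\omega\tau$, $\chi=-q'/\varepsilon$ and $p=q-\chi$. Consequently,

$$
\langle p^2\rangle\simeq\frac{\varrho^2}{1-n}\simeq Q(\varphi-1),\qquad \langle\chi^2\rangle\simeq-\langle\chi p\rangle\simeq\frac{1+n}{2}\langle p^2\rangle .
$$

The current of reaction 2 obeys the exact identity $J_2-J_{2*}=2(\varphi-y_*)p-p^2$. Both $\varphi-y_*$ and $\langle p\rangle$ are $O(\varphi-1)$. Hence $\langle J_2\rangle-J_{2*}\simeq-\langle p^2\rangle$, which gives (5) at $\delta=0$.

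The free energy also depends on the mean shift $\langle p\rangle$. Averaging (20) gives $\langle\chi\rangle=0$ and $\langle J_1\rangle=\langle J_2\rangle$. Expanding $J_1=x^2[(1+n)y-n]$ in the second relation, we find

$$
(1+n)\langle p\rangle+\langle\chi^2\rangle+2(1+n)\langle\chi p\rangle\simeq-\langle p^2\rangle .
$$

Therefore

$$
\langle p\rangle\simeq\frac{2n^2+3n-1}{2(1+n)}\,\langle p^2\rangle . \tag{23}
$$

At onset, the affinities of reactions 4, 1 and 3 give

$$
\mu_X-\mu_P=0,\qquad \mu_Z-\mu_P=\ln(1+1/n),\qquad \mu_Y-\mu_P=\ln[(1+\delta)(1+1/n)].
$$

The contributions of $X$ and $Z$ to $\mathcal G$ thus carry prefactors $\delta^2$ and $\delta$. At $\delta=0$,

$$
\langle\mathcal G\rangle-\mathcal G_*\simeq\ln(1+1/n)\,\langle p\rangle+\tfrac12\langle p^2\rangle .
$$

Together with (23) and $\ln(1+1/n)=\mathcal A-\ln2$, this gives (6) at $\delta=0$.

### D. Return to the full network

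Fix $\mathcal A>\ln4$. For small $\delta>0$, replace $n$ in (18) by

$$
n_\delta=\frac{2(1+\delta)}{e^{\mathcal A}-2(1+\delta)}=n+O(\delta).
$$

By (19), $\Delta\mu=\mathcal A$ holds exactly at $\varphi=1$. At $\delta=0$, the trace of the reduced Jacobian has derivative $-1$ with respect to $\varepsilon$. The implicit function theorem gives $\varepsilon=1-n+O(\delta)$ for which this trace vanishes exactly at $\varphi=1$.

The determinant, the crossing speed and the cubic coefficient keep their signs for small $\delta$. The invariant graph is attracting, so the limit cycle is stable in the full system.

The kink coefficients are smooth functions of finitely many derivatives of the reduced field and of the observables. They therefore change by $O(\delta)$. This proves Theorem 2. ∎

## VI. Comparison with earlier oscillators

Appendix C derives the driving needed by the two closest earlier networks.

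| Network | Reversible reactions | Cycle affinity at a Hopf point |
|---|---|---|
| Remlein *et al.* [11] | 5 | $>\ln289\approx5.67$ (sharp) |
| Feinberg–Berner [12] | 4 | $>\ln9\approx2.20$ |
| CRN (2) | 4 | $>\ln4\approx1.39$ (sharp) |
| Any network (1) | arbitrary | $\mathcal A_{\max}>\ln4$ |

CRN (2) thus removes one reaction from the network of Ref. [11] and lowers its threshold by a factor larger than four. No further gain is possible by adding reactions or chemostats.

The response formulas also apply in a different regime from those of Ref. [11]. The irreversible approximation used there corresponds to a diverging affinity. It omits the mean shift of the concentrations, which those authors identify as the cause of its discrepancy in the work rate. Equations (5) and (6) hold at any fixed affinity above threshold, and they include this shift.

For small $\delta$, the dissipation kink (5) always points downward. The free-energy kink (6) points upward near threshold, where its coefficient tends to $\frac13(1+2\ln2)$. It points downward at stronger driving, for example at $\mathcal A=\ln22$, where $n=\frac1{10}$. Remlein and Esposito observed that convexity alone does not fix this direction [18]. Here both directions occur in one network.

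## VII. Conclusion

A Hopf bifurcation in a reversible bimolecular CRN with three internal species requires a cycle affinity above $RT\ln4$. A network with the fewest possible species, reactions and chemostats oscillates at any affinity above this value. Minimal size and minimal driving can therefore be achieved together.

The results have three limits of scope. First, Theorem 1 concerns oscillatory instabilities of steady states, and it does not exclude limit cycles created by global bifurcations. Second, it bounds the free energy per turn of a cycle. If a cycle consumes several fuel molecules, the bound per molecule is correspondingly smaller. Third, our construction uses widely separated concentrations and time scales, and the closed forms (5) and (6) are the leading terms in that separation. The sharp threshold for four or more internal species is not determined here.

## Appendix A: Proof of Lemma 1

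### 1. Weights

Pad each side of each reaction with a dummy species $0$, so that it contains exactly two molecules. This is the usual homogenization of a CRN [12].

A *weight* $v=(v_0,v_1,v_2,v_3)$ assigns to a complex $\alpha$ the sum $v(\alpha)$ over its two molecules. Put $v(\gamma)=v(\beta)-v(\alpha)$ and

$$
B(u,v)=\sum_\rho u(\gamma_\rho)\big[J^-_\rho v(\gamma_\rho)-J_\rho v(\alpha_\rho)\big].
$$

Since $\sum_\rho J_\rho u(\gamma_\rho)=0$, adding a constant to all entries of $u$ or of $v$ leaves $B$ unchanged. For $u_0=v_0=0$, we have $B(u,v)=u^TKv$. We extend $T$ to weights by replacing $u\cdot\gamma$ with $u(\gamma)$.

Partition $\{0,1,2,3\}$ into classes $\mathsf U,\mathsf M,\mathsf L$, which may be empty. For $0\le r\le1$, let $w_r$ equal $1$, $0$ and $-r$ on these classes, respectively. The complexes then have the following values.

| | $\mathsf{UU}$ | $\mathsf{UM}$ | $\mathsf{UL}$ | $\mathsf{MM}$ | $\mathsf{ML}$ | $\mathsf{LL}$ |
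|---|---|---|---|---|---|---|
| $w_r$ | $2$ | $1$ | $1-r$ | $0$ | $-r$ | $-2r$ |
| $w_0$ | $2$ | $1$ | $1$ | $0$ | $0$ | $0$ |
| $w_1$ | $2$ | $1$ | $0$ | $0$ | $-1$ | $-2$ |

Define

$$
d(r)=\tfrac13\big(2-4r+4\sqrt{1-r}\big),\qquad \eta(r)=\max\big\{1-2r,\ \tfrac23(1-\sqrt r)^2\big\}.
$$

The function $d$ is decreasing and vanishes at $r=\sqrt3/2=1/\kappa$.

**Lemma 2.** *For admissible $K$, the following hold.*

- *(a) $B(w_r,w_r)\ge0$ for $r\ge\frac12$. For $r>\frac12$, equality forces $w_r(\gamma_\rho)=0$ for all $\rho$.*
- *(b) $B(w_0,w_r)\ge d(r)\,T(w_0)$. For $r<1/\kappa$, $B(w_0,w_r)=0$ forces $w_0(\gamma_\rho)=0$ for all $\rho$.*
- *(c) $B(w_1,w_r)\ge-\eta(r)\,T(w_1)$.*

A reaction with $J_\rho=0$ contributes $J_\rho^-u(\gamma_\rho)v(\gamma_\rho)$ to $B(u,v)$. By the table, this is nonnegative in all three cases. It is positive in (a) when $u(\gamma_\rho)\neq0$, and likewise in (b) when $r<1$.

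By (8), it remains to treat a single cycle. List reaction $\rho$ exactly $c_\rho$ times, and call the entries of the list *steps*. The steps satisfy $\sum\gamma=0$ and $\prod(1+1/n)\le4$.

### 2. Proof of (a)

Put $v=w_r$ and $g=v(\gamma)$ for each step, so that $\sum g=0$. We first show

$$
\sum ng^2\ge\sum g^2, \tag{A1}
$$

with equality only if all $g$ vanish or the cycle has exactly two steps.

Suppose that all $n\ge1$. Then (A1) is clear. In the case of equality, every step with $g\ne0$ has $n=1$. If there is such a step, there are at least two, and they exhaust the allowed product 4.

Now suppose that one step has $n_1<1$, and put $b=1/n_1>1$. The other steps satisfy

$$
{\sum}'\frac1n\le{\prod}'\Big(1+\frac1n\Big)-1\le\frac{3-b}{1+b}=:\bar b<1 .
$$

In particular they have $n>1$, and

$$
{\sum}'\frac1{n-1}\le\frac{\bar b}{1-\bar b}=\frac{3-b}{2(b-1)}<\frac{b}{b-1}=\frac1{1-n_1}.
$$

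Apply the Cauchy–Schwarz inequality to $g_1=-\sum'g$. It gives $(1-n_1)g_1^2<\sum'(n-1)g^2$ unless all $g$ vanish. This proves (A1).

The contribution of the cycle is therefore

$$
\sum g\,[ng-v(\alpha)]\ \ge\ \sum\,[v(\beta)-v(\alpha)]\,[v(\beta)-2v(\alpha)].
$$

A term on the right is negative only if $v(\beta)$ lies strictly between $v(\alpha)$ and $2v(\alpha)$. For $r\ge\frac12$, the table contains no such pair of values.

For $r>\frac12$, a term with $g\ne0$ vanishes only for $\mathsf{UM}\to\mathsf{UU}$ or $\mathsf{ML}\to\mathsf{LL}$. Both steps consume a molecule of class $\mathsf M$, so two such steps cannot form a cycle. The contribution is thus positive unless all $g$ vanish.

### 3. Proof of (b) and (c)

Let $v=w_r$, and let $u$ be $w_0$ or $w_1$. Count a step with $u(\gamma)>0$ as $u(\gamma)$ *ascents*, and a step with $u(\gamma)<0$ as $|u(\gamma)|$ *descents*. The two totals both equal $\frac12\sum|u(\gamma)|$. Match ascents with descents arbitrarily.

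For a matched pair, let $g$ be the increase of $v$ in the ascending step, and let $g'$ be its decrease in the descending step. Both are nonnegative. With primes referring to the descent, the pair contributes

$$
ng+n'g'-v(\alpha)+v(\alpha').
$$

The two steps are distinct, so $(1+1/n)(1+1/n')\le4$. Equivalently, $n,n'>\frac13$ and $(3n-1)(3n'-1)\ge4$. The inequality of arithmetic and geometric means then gives

$$
ng+n'g'\ge\tfrac13\big(g+g'+4\sqrt{gg'}\big). \tag{A2}
$$

For (b), the table gives $g,g'\ge1-r$ and $v(\alpha')\ge1-r$. There are two possibilities for the ascent.

- It starts at $\mathsf{UM}$ or $\mathsf{UL}$. Then $g\ge1$ and $v(\alpha)\le1$, so by (A2) the pair contributes at least $d(r)$.
- It starts elsewhere. Then $v(\alpha)\le0$, and the pair contributes at least $3(1-r)$. This exceeds $d(r)$, because $3[3(1-r)-d(r)]=5\zeta^2-4\zeta+2>0$ with $\zeta=\sqrt{1-r}$.

For (c), the table gives $g,g'\ge r$ and $v(\alpha')\ge-r$. Again there are two possibilities.

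- The ascent starts at $\mathsf{UM}$. Then $g=v(\alpha)=1$, and the pair contributes at least $\frac13(1+r+4\sqrt r)-1-r=-\frac23(1-\sqrt r)^2$.
- It starts elsewhere. Then $v(\alpha)\le1-r$, and the pair contributes at least $2r-1$.

Summing over pairs and then over cycles proves (b) and (c), including the equality statement in (b). ∎

### 4. Deduction of Lemma 1

If $u(\gamma_\rho)=0$ for all $\rho$, then $u$, shifted so that $u_0=0$, satisfies $u^TK=0$. For invertible $K$ and nonconstant $u$, the equality cases of Lemma 2 therefore cannot occur.

The statement on $K_{ii}$ is (b) with $\mathsf U=\{i\}$ and $r=0$.

*Item 1.* Use (b) with $\mathsf U=\{i\}$ and $r=1/\kappa$. The choice $\mathsf L=\{j\}$ gives $K_{ii}-rK_{ij}\ge0$. For $\mathsf M=\{j\}$ or $\mathsf M=\{j,k\}$, add $r$ to $w_r$. This gives $(1+r)K_{ii}+r\sum_{l\in\mathsf M}K_{il}\ge0$.

*Item 2.* We have $D_{ij}-sN_{ij}=v^TKv$ with $v=e_j-\sigma se_i$. Exchanging $i$ and $j$ replaces $s$ by $1/s$, so we may assume $s\le1$.

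For $\sigma=+$, apply (a) with $\mathsf U=\{j\}$, $\mathsf L=\{i\}$ and $r=s$. For $\sigma=-$, subtract $s$ from all entries of $v$. Its values become $1-s$, $0$ and $-s$. It is then a multiple of some $w_r$ with $r=\min(s,1-s)/\max(s,1-s)$. For $\frac13\le s\le\frac23$ we have $r\ge\frac12$, and (a) applies.

*Item 3.* We have $\Delta_{ij}(s)=(e_i+e_j)^TK(se_i+e_j)$. For $\frac12\le s\le1$, use (b) with $\mathsf U=\{0,k\}$, $\mathsf M=\{i\}$, $\mathsf L=\{j\}$ and $r=1/s-1$. Subtracting 1 from both weights gives

$$
\Delta_{ij}(s)\ge s\,d(1/s-1)\,T(e_i+e_j).
$$

Now $d(0)=2$, $d(\frac12)=\frac{2\sqrt2}3$ and $\sqrt3-1<1/\kappa$. This proves the claims for $s\le1$. The identity $\Delta_{ij}(s)=s\,\Delta_{ji}(1/s)$ covers $s>1$.

*Item 4.* We have $D_{ij}-N_{ij}=(e_j-e_i)^TK(e_j-se_i)$. Apply (c) with $\mathsf U=\{j\}$, $\mathsf L=\{i\}$ and $r=s$, and use $\eta(\frac15)=\frac35$ and $\eta(\frac49)=\frac19$. ∎

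## Appendix B: Cubic coefficient of the normal form

Set $\varphi=1$ and $\varepsilon=1-n$ in (21). With $y=1+p$ and $z=1+q$, we obtain $q'=\varepsilon(p-q)$ and, through third order,

$$
p'=\varepsilon p-2q-\varepsilon p^2-2npq-q^2-(1+n)p^3+2np^2q-npq^2 .
$$

Put $V=q'$ and substitute $p=q+V/\varepsilon$. Then

$$
V'=-\omega^2q-\varepsilon(2+n)q^2-2qV-V^2-\varepsilon q^3-3q^2V-\frac{3+n}{\varepsilon}qV^2-\frac{1+n}{\varepsilon^2}V^3+\cdots
$$

Let $g_{kl}$ denote the coefficient of $q^kV^l$. For a system of this form, the standard planar formula [16, Sec. 3.4] gives $\varrho'=\ell\varrho^3$ with

$$
8\ell=g_{21}+3\omega^2g_{03}+g_{11}\Big(\frac{g_{20}}{\omega^2}+g_{02}\Big).
$$

Inserting the coefficients and $\omega^2=1-n^2$, we find

$$
8\ell=\frac{3+n}{1+n}-\frac{3(1+n)^2}{1-n}=-\frac{n(11+10n+3n^2)}{1-n^2}.
$$

The linear term in (22) is half the trace.

## Appendix C: Driving needed by the earlier networks

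In this appendix, $b_\rho=J_\rho^-$ denotes a steady backward flux, and matrices are ordered as $X,Y,Z$.

### 1. The five-reaction oscillator

The reactions of Ref. [11] are, in order,

$$
S+X\rightleftharpoons2X,\quad X\rightleftharpoons Z,\quad Z\rightleftharpoons Y,\quad Y\rightleftharpoons P,\quad X+Y\rightleftharpoons P+Y .
$$

We show that purely imaginary eigenvalues occur for some rate constants if and only if $\Delta\mu>\ln289$. Reference [9] analyzes the thermodynamics of a closely related scheme. The calculation below serves as a comparison, and no priority is claimed for it.

At a steady state, $J_2=J_3=J_4$ and $J_1=J_2+J_5$. The Wegscheider condition equates the affinity of reaction 5 with the sum of those of reactions 2–4. All currents therefore have the sign of $\Delta\mu$. Equation (7) gives

$$
K=\begin{pmatrix}b_1+b_2+b_5&J_5&-b_2\\0&J_3^++b_4&-J_3^+\\-J_2^+&-b_3&J_2^++b_3\end{pmatrix}.
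$$

Put $u_1=b_2/K_{XX}$, $u_2=b_3/K_{ZZ}$ and $u_3=b_4/K_{YY}$, which lie in $(0,1)$. Also put $\Gamma=J_5/(b_1+b_5)$.

Suppose that $HK$ has eigenvalues $\pm i\omega\neq0$. Define $t_i$ as in Sec. IV C, and let $\theta_i=(1-t_i)/t_i$. The determinant of (12) vanishes, which means

$$
\theta_X\theta_Y\theta_Z-\theta_Xu_2(1-u_3)-\theta_Yu_1(1-u_2)=\Gamma(1-u_1)(1-u_2)(1-u_3).
$$

Since the $t_i$ sum to one, $\theta_i\theta_j>1$ for $i\ne j$ and $\theta_X\theta_Y\theta_Z\ge8$. The left side therefore exceeds $8(1-u_1)(1-u_2)$, and so $\Gamma>8$.

It follows that the currents are positive and that $n_1+n_5\le1/\Gamma<\frac18$. By convexity of $\ln(1+1/n)$,

$$
e^{\Delta\mu}=(1+1/n_1)(1+1/n_5)>17^2=289 .
$$

Conversely, given $\Delta\mu>\ln289$, choose $n_1=n_5<\frac1{16}$ to realize it. Take $J_5=1$, $J_2=\nu$, $b_2=\nu^{1/3}$ and $b_3=\nu^{2/3}$, and fix $n_4$ by the Wegscheider condition. As $\nu\to0$, we have $n_4\to n_5$, all $u_i\to0$, and $\Gamma\to1/(2n_1)>8$.

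The steady concentrations can be chosen freely, so the numbers $\tilde h_i=h_iK_{ii}$ are arbitrary and positive. The Hurwitz determinant of the Jacobian tends to

$$
\Big(\sum_i\tilde h_i\Big)\Big(\sum_{i<j}\tilde h_i\tilde h_j\Big)-(1+\Gamma)\prod_i\tilde h_i .
$$

This is negative for equal $\tilde h_i$ and positive when one of them is large. For small $\nu$, the Hurwitz determinant thus vanishes at some intermediate choice. Since $\operatorname{tr}(HK)$ and $\det K$ are positive, the Jacobian has purely imaginary eigenvalues there.

### 2. The Feinberg–Berner oscillator

The internal reactions are, in order, $X\rightleftharpoons2X$, $X+Y\rightleftharpoons Z$, $Z\rightleftharpoons Y$ and $X\rightleftharpoons Z$. The first three carry a common current $J$, and the fourth carries none. With $f=b_2+J$, we have (compare Ref. [12])

$$
K=\begin{pmatrix}b_1+b_2+b_4&f&-b_2-b_4\\f&f+b_3&-f-b_3\\-f-b_4&-f-b_3&f+b_3+b_4\end{pmatrix}.
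$$

Let $m_i$ be the principal minor obtained by deleting species $i$. Then

$$
m_X=b_4(f+b_3),\qquad m_Y>b_3b_4,\qquad \det K=b_4(fb_1+fb_3+b_1b_3).
$$

If $m_Z\ge0$, the Hurwitz determinant divided by $h_Xh_Yh_Z$ is at least $K_{XX}m_X+K_{YY}m_Y-\det K$, which is positive. A Hopf point therefore requires $m_Z<0$, and hence $(b_1+b_2)(f+b_3)<f^2$.

This forces $J>0$ and $(n_1+n_2)n_3<(1+n_2)(1-n_1)$. In particular $n_1<1$. Eliminating $n_3$ gives

$$
e^{\mathcal A}>\frac{1+n_1}{n_1(1-n_1)}\Big(\frac1{n_2}+2-n_1\Big)>1+\frac{2}{n_1(1-n_1)}\ge9 .
$$
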